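# One Chernoff bound suffices for penalized transport density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Wang and Marzouk, a Hellinger concentration inequality for penalized maximum likelihood over classes of transport maps. The only probabilistic tools are Markov's inequality and the union bound. The proof uses no bracketing, truncation, Bernstein inequality or quoted empirical-process theorem. It gives explicit constants and a tail bound that is the same for all models. The original statement omits two multiplicative constants, and we show by counterexamples that both are necessary.

## 1. The theorem

### Setting

The setting is that of [1, Section 3]. Let $U,V\subset\mathbb R^d$ be bounded, connected open sets. We observe i.i.d. points $X_1,\dots,X_N$ with density $p_0$ on $U$, where $0<p_0\le K$. The reference density $\eta$ on $V$ is Lipschitz, with $\tilde K^{-1}\le\eta\le\tilde K$.

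An arbitrary set $\Theta$ indexes $C^1$ diffeomorphisms $S_\theta:U\to V$. The norm $|\cdot|$ on maps is one of the following:

1. the $C^1$ norm;
2. if all the maps are triangular, the norm $\|S\|_{C^1_{\rm diag}}=\sum_k\big(\|S_k\|_\infty+\|\partial_kS_k\|_\infty\big)$.

We assume that $|S_\theta|\le M$ and $\det\nabla S_\theta\ge M^{-1}$ for all $\theta$. Given $\lambda>0$ and a penalty $\operatorname{pen}:\Theta\to\mathbb R\cup\{+\infty\}$, put

$$p_\theta=(\eta\circ S_\theta)\det\nabla S_\theta,\qquad w(\theta)=\lambda^2\operatorname{pen}(\theta)^2 .$$

Each $p_\theta$ is a positive probability density on $U$. Write $Pf=\int fp_0$ and $P_Nf=N^{-1}\sum_if(X_i)$. The estimator $\hat\theta$ is any minimizer of

$$-P_N\log p_\theta+w(\theta).$$

Define

$$h^2(p,q)=\int(\sqrt p-\sqrt q)^2=2-2\int\sqrt{pq},\qquad \tau^2(\theta,p)=h^2(p_\theta,p)+w(\theta).$$

Fix any $\theta_*$ with finite penalty, and put $p_*=p_{\theta_*}$ and $\mathcal S_*(R)=\{S_\theta:\tau(\theta,p_*)\le R\}$. Let $H(\mathcal S,|\cdot|,\rho)$ be the logarithm of the least number of $\rho$-balls that cover $\mathcal S$. Let $\Psi$ be any function such that

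$$\Psi(R)\ge R+\int_0^RH^{1/2}(\mathcal S_*(R),|\cdot|,\rho)\,d\rho,\qquad \Psi(R)/R^2\text{ is non-increasing}.$$

The dependence on $\lambda$ is suppressed. Finally, put

$$B=K\tilde KM,\qquad L=1+d\tilde K\|\eta\|_{\rm Lip}+d\cdot d!\,M^d,\qquad \chi^2=\int\frac{(p_0-p_*)^2}{p_*}.$$

**Theorem 1.** *Let $c'=4608L$ and $A=4B$. Suppose that $\delta>0$ satisfies*

$$\sqrt N\,\delta^2\ge c'\,\Psi(\delta).\tag{1}$$

*Then, for every $t\ge\delta$,*

$$\Pr\Big\{\tau^2(\hat\theta,p_0)\ge2\big[A\,\tau^2(\theta_*,p_0)+t^2\big]\Big\}\le4e^{-Nt^2/576}.\tag{2}$$

*More precisely, $\chi^2+w(\theta_*)\le A\,\tau^2(\theta_*,p_0)$, and*

$$\Pr\Big\{\tau^2(\hat\theta,p_0)\ge2\big[\chi^2+w(\theta_*)+t^2\big]\Big\}\le4e^{-Nt^2/576}.\tag{3}$$

### Relation to the printed statement

The implication (1)⇒(2) is Theorem 3.2 of [1]. There the tail bound is $ce^{-Nt^2/c}$, with $c$ depending on the model constants $U,V,M,K,\tilde K,\|\eta\|_{\rm Lip}$.

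That theorem also announces a constant $c'$, but its displays are printed with $1$ in place of both $c'$ and $A$. **Read literally, it is false in both places**, as Section 3 shows. The proof in [1] works up to unspecified multiplicative constants. The later analogue by the same authors with Ren and Zech [2, Theorem 2.2] has constants in both places.

Theorem 1 restores these two constants and adds no assumption on the model. It covers both norms, arbitrary penalties, misspecification, the localized entropy condition and every $t\ge\delta$.

### Previous proofs

Wang and Marzouk follow van de Geer [3]. Their proof:

- replaces $p_\theta$ by $(p_\theta+p_*)/2$;
- splits a basic inequality into three cases;
- slices the parameter space;
- compares Bernstein norms with Hellinger distances;
- converts covers into brackets;
- applies the uniform Bernstein inequality [3, Theorem 5.11].

The last result contains the main difficulty, a chaining argument with adaptive truncation. The unpenalized theorem in [2] is likewise deduced from the bracketing theory of [3]. The other classical route is the likelihood-ratio inequality of Wong and Shen [4], which also uses brackets and truncation. Recent work on Hellinger rates for maximum likelihood, such as [5, 6], continues to rely on these results. I know of no published simplification of the proof in [1].

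There is also a familiar elementary argument with a single sup-norm net, but it does not give the theorem. For entropy of order $\rho^{-d/\alpha}$, it gives $h^2\lesssim N^{-\alpha/(\alpha+d)}$ instead of $N^{-2\alpha/(2\alpha+d)}$.

### What is new

The main contribution is the proof in Section 2. It works with the uncentred process

$$Z(q)=P_N\log(q/p_0)+h^2(q,p_0).$$

One Chernoff bound controls both the values and the increments of $Z$. The drift in an increment is handled by a tangent-line inequality. What remains is a plain dyadic chain and a union bound over radii, both written out in full. The absolute constants in (3) and the counterexamples of Section 3 are also additions to [1].

Several ingredients have precedents:

- Bounding a likelihood ratio through the Hellinger affinity is classical; see [4, 7].
- Treating the comparison density $p_*$ by a separate tail bound follows [4].
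- Chaining goes back to Kolmogorov and Dudley. It is used with the sup norm of log-densities for regret bounds in [8, 9], and that approach is extended to risk bounds in [10].
- A chain with an exponential moment at its root and sub-Gaussian links appears in [11]. There the offset is a multiple of the excess risk, and fast rates are obtained through Bernstein's inequality. With the Hellinger offset, the exponential moment bound holds for every density with no further argument.

## 2. Proof of Theorem 1

If $Pe^f<\infty$, independence gives $\mathbb E\,e^{NP_Nf}=(Pe^f)^N\le e^{NP(e^f-1)}$. By Markov's inequality,

$$\Pr\big\{P_Nf>P(e^f-1)+x\big\}\le e^{-Nx}.\tag{$\star$}$$

We use $(\star)$ with three choices of $f$. For positive densities $q,q'$, put

$$\Delta(q,q')=\sup_U|\log(q/q')|.$$

### Step 1. Values and increments of $Z$

**Lemma 2.** *Let $q,q'$ be positive densities with $\Delta=\Delta(q,q')<\infty$, and let $y>0$. Each of the inequalities*

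$$Z(q)\le2y^2,\tag{4}$$

$$Z(q)-Z(q')\le\Delta\,\big(2y+h(q',p_0)\big)\tag{5}$$

*fails with probability at most $e^{-Ny^2}$. If $y\ge1$, then (5) holds for every sample.*

*Proof.* For (4), apply $(\star)$ with $x=y^2$ and $f=\frac12\log(q/p_0)$, for which $P(e^f-1)=-\frac12h^2(q,p_0)$.

For (5), let $g=\log(q/q')$. The inequality $e^{g/2}\ge1+g/2$ and Cauchy–Schwarz give

$$
\begin{aligned}
h^2(q,p_0)-h^2(q',p_0)&=2\int\sqrt{p_0q'}\,(1-e^{g/2})\le-\int g\sqrt{p_0q'}\\
&=-Pg+\int g\sqrt{p_0}\,\big(\sqrt{p_0}-\sqrt{q'}\big)\le-Pg+\Delta\,h(q',p_0).
\end{aligned}
$$

So (5) holds whenever $(P_N-P)g\le2y\Delta$. This is automatic if $y\ge1$ or $\Delta=0$. Otherwise put $f=yg/\Delta$. Then $|f|\le y<1$, so $e^f-1\le f+y^2$. By $(\star)$, we have $(P_N-P)f\le2y^2$ except with probability at most $e^{-Ny^2}$. ∎

### Step 2. One chain

For a set $\mathcal Q$ of positive densities, let $H_{\mathcal Q}(\rho)$ be the logarithm of the least size of a $\rho$-net of $(\mathcal Q,\Delta)$ consisting of points of $\mathcal Q$.

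**Lemma 3.** *Suppose that $h(q,p_0)\le R$ for all $q\in\mathcal Q$. Put $a=R/24$, and suppose that*

$$\int_0^aH_{\mathcal Q}^{1/2}(\rho)\,d\rho\le\sqrt N\,a^2.$$

*Then $Z\le R^2/4$ on all of $\mathcal Q$, outside an event of probability at most $\sum_{j\ge1}e^{-jNa^2}$.*

*Proof.* We may assume that $\mathcal Q$ is nonempty. For $j\ge0$, let $\mathcal Q_j$ be a smallest $\rho_j$-net, and define

$$\rho_j=2^{-j}a,\qquad y_j=\sqrt{H_{\mathcal Q}(\rho_j)/N}+(j+1)a.$$

Since $H_{\mathcal Q}$ is non-increasing and $\rho_j=2(\rho_j-\rho_{j+1})$,

$$\sum_{j\ge0}\rho_jy_j\le\frac2{\sqrt N}\int_0^aH_{\mathcal Q}^{1/2}(\rho)\,d\rho+a^2\sum_{j\ge0}\frac{j+1}{2^j}\le6a^2.\tag{6}$$

In particular, the nets are finite and $y_0\le6a$.

For each $j\ge1$ and $q\in\mathcal Q_j$, fix a parent $q'\in\mathcal Q_{j-1}$ with $\Delta(q,q')\le2\rho_j$. Apply (4) with $y=y_0$ to each point of $\mathcal Q_0$. Apply (5) with $y=y_j$ to each point of $\mathcal Q_j$ and its parent. The total failure probability is at most

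$$\sum_{j\ge0}e^{H_{\mathcal Q}(\rho_j)-Ny_j^2}\le\sum_{j\ge0}e^{-(j+1)Na^2}.$$

Suppose that none of these inequalities fails. Following parents back to $\mathcal Q_0$ and using (6), we find that every net point $q$ satisfies

$$Z(q)\le2y_0^2+\sum_{j\ge1}2\rho_j(2y_j+R)\le72a^2+24a^2+2aR=R^2/4.$$

An arbitrary $q\in\mathcal Q$ is within $\rho_j$ of a point of $\mathcal Q_j$. Hence (5) with $y=1$ gives $Z(q)\le R^2/4+\rho_j(2+R)$. Let $j\to\infty$. ∎

### Step 3. Two facts about the transport model

First,

$$\Delta(p_\theta,p_{\theta'})\le L\,|S_\theta-S_{\theta'}|.\tag{7}$$

To see this, note that $\log\eta$ is $\tilde K\|\eta\|_{\rm Lip}$-Lipschitz. The Jacobian determinant is a signed sum of at most $d!$ products of $d$ entries, and in the triangular case only the diagonal product occurs. Each entry that occurs is bounded by $M$ and changes by at most $|S_\theta-S_{\theta'}|$. So the two determinants differ by at most $d\cdot d!\,M^{d-1}|S_\theta-S_{\theta'}|$. Since $\log$ is $M$-Lipschitz on $[M^{-1},\infty)$, (7) follows.

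Second, $p_*\ge(\tilde KM)^{-1}$, so $p_0\le Bp_*$. Integrating shows that $B\ge1$. The identity

$$\chi^2=\int(\sqrt{p_0}-\sqrt{p_*})^2\big(1+\sqrt{p_0/p_*}\big)^2$$

then gives

$$h^2(p_*,p_0)\le\chi^2\le4B\,h^2(p_*,p_0).\tag{8}$$

Thus $\chi^2+w(\theta_*)\le A\,\tau^2(\theta_*,p_0)$, and it remains to prove (3).

### Step 4. Conclusion

Put $r^2=\chi^2+t^2$ and $z=e^{-Nt^2/576}$. We may assume that $z\le1/4$, since otherwise (3) is trivial.

Let $R\ge r$ and $\mathcal Q=\{p_\theta:\tau(\theta,p_0)\le R\}$. If $\tau(\theta,p_0)\le R$, then the triangle inequality and (8) give

$$\tau(\theta,p_*)\le\tau(\theta,p_0)+h(p_0,p_*)\le2R.$$

So the corresponding maps $S_\theta$ lie in $\mathcal S_*(2R)$. Cover $\mathcal S_*(2R)$ by balls of radius $\rho/(2L)$, and choose one of these maps from each ball that contains one. By (7), their densities form a $\rho$-net of $\mathcal Q$. The monotonicity of $\Psi(R)/R^2$ and (1) now give

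$$\int_0^{R/24}H_{\mathcal Q}^{1/2}(\rho)\,d\rho\le2L\,\Psi(2R)\le8LR^2\,\frac{\Psi(\delta)}{\delta^2}\le\sqrt N\,(R/24)^2.$$

We may therefore apply Lemma 3 with $R^2=kr^2$ for every integer $k\ge1$. Since $jk\ge j+k-1$, the total failure probability is at most

$$\sum_{j,k\ge1}z^{jk}\le\frac z{(1-z)^2}\le2z.$$

Outside this event, take for each $\theta$ of finite penalty the least $k\ge1$ with $\tau^2(\theta,p_0)\le kr^2$. This gives

$$Z(p_\theta)\le\tfrac14\big(\tau^2(\theta,p_0)+r^2\big)\qquad\text{for all such }\theta.\tag{9}$$

Finally, apply $(\star)$ with $f=\log(p_0/p_*)$, for which $P(e^f-1)=\chi^2$. Except with probability at most $e^{-Nt^2}\le z$,

$$P_N\log(p_0/p_*)\le r^2.\tag{10}$$

Suppose that (9) and (10) both hold. The minimizer $\hat\theta$ has finite penalty because $\theta_*$ does. The definitions of $Z$ and $\hat\theta$ give

$$
\begin{aligned}
\tau^2(\hat\theta,p_0)&=Z(p_{\hat\theta})+P_N\log(p_0/p_{\hat\theta})+w(\hat\theta)\\
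&\le Z(p_{\hat\theta})+P_N\log(p_0/p_*)+w(\theta_*)\\
&\le\tfrac14\tau^2(\hat\theta,p_0)+\tfrac54r^2+w(\theta_*).
\end{aligned}
$$

Hence, outside an event of probability at most $3z$,

$$\tau^2(\hat\theta,p_0)\le\tfrac53r^2+\tfrac43w(\theta_*)<2\big[\chi^2+w(\theta_*)+t^2\big].$$

This proves (3), and with it Theorem 1. ∎

## 3. Both constants are necessary

This section is not needed for the proof above. Both examples have $d=1$, $U=(0,1)$ and zero penalty. We take $V=(0,v)$ and $\eta=1/v$. A positive continuous density $q$ is then represented by the map $S(x)=v\int_0^xq$. In dimension one, both norms equal $\|S\|_\infty+\|S'\|_\infty$.

**Proposition 4.** *Consider the implication (1)⇒(2), with the right side of (2) relaxed to $ce^{-Nt^2/c}$. Allow $c$, $c'$ and $A$ to depend on the model constants.*

*(a) If $c'=1$, the implication is false for every choice of $A$ and $c$.*

*(b) There are models with arbitrarily large $B$ for which, whatever $c$ and $c'$ are, the implication requires $A>2^{-14}\log B$. In particular, it is false with $A=1$.*

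*Proof of (a).* Let $p_0=p_*=1$, and put

$$R_0^2=\int_0^1\Big(\sqrt{1+\tfrac1{10}\sin2\pi x}-1\Big)^2dx,\qquad v=R_0^2/2.$$

For $N\ge2$, divide $U$ into $N$ equal intervals $I_1,\dots,I_N$. The model consists of $p_*$ and the continuous densities

$$q_\sigma(x)=1+\tfrac1{10}\sigma_j\sin(2\pi Nx)\quad(x\in I_j),\qquad\sigma\in\{-1,1\}^N.$$

The assumptions hold with $K=1$, $\tilde K=1/v$ and $M=2/v$, none of which depends on $N$. Each $q_\sigma$ satisfies $h(q_\sigma,p_0)=R_0$.

There are $2^N+1\le e^N$ maps, all within distance $v$ of $S_{\theta_*}$. The integral of $H^{1/2}$ is therefore zero for $R<R_0$, and at most $v\sqrt N\le\sqrt NR^2/2$ for $R\ge R_0$. So $\Psi(R)=R+\sqrt NR^2/2$ is admissible, and $\delta=2/\sqrt N$ satisfies $\sqrt N\delta^2=\Psi(\delta)$.

Let

$$W=\sum_{j=1}^N\Big|\sum_{i:X_i\in I_j}\sin(2\pi NX_i)\Big|\in[0,N].$$

Counting only the intervals that contain exactly one observation gives

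$$\mathbb EW\ge N(1-1/N)^{N-1}\cdot\frac2\pi\ge\frac{2N}{\pi e}>\frac N5.$$

Hence $\Pr\{W>N/10\}\ge1/10$. On this event, the inequality $\log(1+u)\ge u-u^2$ for $|u|\le1/2$ gives

$$\max_\sigma\sum_i\log q_\sigma(X_i)\ge W/10-N/100>0.$$

The estimator is then one of the $q_\sigma$, so $\tau^2(\hat\theta,p_0)=R_0^2$, while $\tau^2(\theta_*,p_0)=0$. Take $t=R_0/2$, which exceeds $\delta$ for large $N$. The event in (2) has probability at least $1/10$, whereas $ce^{-Nt^2/c}\to0$.

*Proof of (b).* Take $v=1$ and $0<\varepsilon\le1/8$. Put

$$k=e^{1+2/\varepsilon},\qquad g(x)=kx^{k-1},\qquad p_0=1-\varepsilon+\varepsilon g.$$

The model has two elements, $p_*=1$ and $q(x)=(p_0(x)+2x)/2$. The assumptions hold with $K=M=k$ and $\tilde K=1$, so $\log B=2+4/\varepsilon\le8/\varepsilon$. We may take $\Psi(R)=2R$ and $\delta=2c'/\sqrt N$.

Any two densities satisfy $h^2(p,p')\le\|p-p'\|_1\le2h(p,p')$. Therefore

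$$h^2(p_*,p_0)\le2\varepsilon,\qquad h(q,p_0)\ge\tfrac14\|2x-p_0\|_1\ge\tfrac14\big(\tfrac12-2\varepsilon\big)\ge\tfrac1{16}.$$

Nevertheless, the likelihood prefers $q$. We have $P\log(p_0/q)\le\log2$. On the other hand, $\int g\log g=\log k-1+1/k\ge2/\varepsilon$, so

$$P\log(p_0/p_*)\ge(1-\varepsilon)\log(1-\varepsilon)+\int\varepsilon g\log(\varepsilon g)\ge2-\log2>\log2.$$

By the law of large numbers, the estimator equals $q$ with probability tending to one. Take $t^2=2^{-10}$ and let $N\to\infty$. The implication forces $2[2A\varepsilon+2^{-10}]>2^{-8}$, that is,

$$A>2^{-11}/\varepsilon\ge2^{-14}\log B.\qquad∎$$

## 4. Complements

**The optimal order of $A$.** The lower bound in Proposition 4(b) is attained up to an absolute factor by changing only (10). Such logarithmic comparisons with the Hellinger distance are well known; see [4, 12, 13].

Put $s=1/\log(eB)$. For $0<u\le B$,

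$$u^{1+s}-u-s(u-1)\le9(\sqrt u-1)^2.$$

For $u\le4$, the bound $u^s\le1+s(u-1)$ shows that the left side is at most $(u-1)^2\le9(\sqrt u-1)^2$. For $u>4$, the bound $u^s\le e$ shows that it is at most $2u\le8(\sqrt u-1)^2$.

Set $u=p_0/p_*$ and integrate against $p_*$ to obtain $P(u^s-1)\le9h^2(p_*,p_0)$. Then $(\star)$, with $f=s\log u$ and $x=st^2$, gives (10) for

$$r^2=9\log(eB)\,h^2(p_*,p_0)+t^2.$$

The rest of Step 4 uses only $r\ge\max\{t,h(p_*,p_0)\}$. Thus (2) also holds with $A=9\log(eB)$ and right side $4e^{-Nt^2/576}+e^{-Nt^2/\log(eB)}$.

**The applications in [1].** Suppose that $\Psi(R)/R^\gamma$ is non-increasing for some $\gamma<2$. Then the printed condition $\sqrt N\delta^2\ge\Psi(\delta)$ implies (1) with $\delta$ replaced by $(c')^{1/(2-\gamma)}\delta$. This applies with $\gamma=1$ in the Sobolev and wavelet examples [1, Theorems 4.2 and 4.4]. Restoring the two constants therefore does not affect their minimax rates.

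**Approximate minimizers.** Step 4 compares $\hat\theta$ only with $\theta_*$. If the objective at $\hat\theta$ exceeds its value at $\theta_*$ by at most $\xi$, the final bound increases by $4\xi/3$. The exceptional event is a countable union of measurable events and does not depend on the choice of $\hat\theta$. If $\hat\theta$ is not measurable, the theorem holds in outer probability.

**Other models.** The proof of (3) uses the transport structure only through (7). So (3) holds for any family of positive densities whose logarithms are $L$-Lipschitz in sup norm, with $L\ge1$, for the metric that defines the entropy. No uniform upper or lower bound on the densities is needed.
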